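# A Uniformly Accurate Graviton Mode Function in Inflationary Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed-form mode function for inflationary gravitons in a universe that passes smoothly from radiation to matter domination. It contains one hypergeometric function, the sine and cosine integrals, and elementary functions. We prove that its error is below 0.5% of the wave envelope for every wavenumber and at every time, and that it gives the late-time spectral energy density to 1%. A version with $N\ge4$ matching steps has error below $2.3/N^3$. With a cosmological constant of the observed size, one further matching gives a mode function accurate to 1% for all wavenumbers and into the infinite future. Anisotropic stress is neglected.

## I. Introduction

Inflation leaves behind a stochastic background of gravitational waves [1]. Each wave stays frozen until it re-enters the horizon, and its later evolution is described by the graviton mode function. This function determines both the spectral energy density and the tensor contribution to the anisotropy of the cosmic microwave background (CMB). Many of the waves that matter for the CMB re-enter while radiation and matter have comparable densities.

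Ng [2] obtained a simple mode function by treating the radiation-matter transition as sudden (see also Ref. [3]). He found that it underestimates the spectral energy density by up to a factor of 2.5, and that the multipoles with $l\le250$ are in error by up to 25%.

The smooth transition has been treated in several ways. It is solved exactly by spheroidal wave functions [4], but these need a numerical procedure of their own and do not allow for a cosmological constant. Simpler alternatives are fitted transfer functions [5,6], WKB approximations [7] and Bessel series [8].

The most accurate explicit formula known to us is that of Wren, Fuentes and Malik [9]. Comparing it with numerical solutions, they found 1% accuracy at all times for $k\gtrsim9$ in the units used below, that is, for $1/k\lesssim35$ Mpc. This excludes the waves that enter the horizon at equality ($k=2\sqrt2$) or later. Sasaki and Suzuki [10] solved the case of matter plus a cosmological constant exactly, but without radiation. We know of no approximation for the smooth transition whose error has been proved small for all wavenumbers and times.

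In this paper we construct one. We first bound the Green function of the exact equation in terms of the envelope of the wave. We then match two explicit approximate solutions and use this bound to control the error. Finally we extend the result to arbitrary accuracy and to a nonzero cosmological constant.

The tools are classical. They are Milne's amplitude and phase [11], monotonicity of the amplitude in the spirit of Hartman [12], error bounds from Volterra equations [13], Eckart's potential [14], and piecewise reference potentials with perturbative corrections [15]. What is new is the mode function and its uniform bound. Every number in the proofs is obtained by evaluating elementary functions.

## II. Background Metric of the Universe

We take the flat metric $ds^2=a^2(d\eta^2-d{\bf x}^2)$, normalize $a=1$ at equality, and measure $\eta$ and $1/k$ in units of $2\sqrt{\Omega_r}/(H_0\Omega_m)\simeq270$ Mpc. With primes denoting $d/d\eta$, the Friedmann equation is

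$$a'^2=4(1+a)+\lambda a^4,\qquad \lambda=4\Omega_\Lambda\Omega_r^3/\Omega_m^4 .\tag{1}$$

The values $\Omega_m=0.315$, $\Omega_\Lambda=0.685$ and $\Omega_r=9.2\times10^{-5}$ give $\lambda\simeq2.2\times10^{-10}$. Except in Sec. VIII we set $\lambda=0$, so that

$$a=\eta(\eta+2)=x^2-1,\qquad x\equiv1+\eta .\tag{2}$$

This is the two-component universe against which Ref. [2] was tested. As there, inflation ends at $\eta\to0$.

## III. Gravitational Wave Equation

Each polarization state is its primordial amplitude times a function $h$ satisfying

$$h''+2\frac{a'}{a}h'+k^2h=0,\qquad h(0)=1,\quad h'(0)=0 .\tag{3}$$

For $u=ah/2$ this becomes

$$Lu\equiv u''+(k^2-V)u=0,\qquad V=\frac2a=\frac1\eta-\frac1{\eta+2},\tag{4}$$

with $u(0)=0$ and $u'(0)=1$.

Fix $k>0$, and let $\varphi$ be the solution that behaves as $e^{ik\eta}$ at infinity. It is continuous at $\eta=0$, where the exponents of Eq. (4) are 0 and 1. Define

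$$Y=k^2|\varphi|^2,\qquad C=k^3,\qquad \theta(\eta)=C\int_0^\eta\frac{ds}{Y(s)} .$$

By the Wronskian relation, $\theta$ is the phase of $\varphi$ up to a constant. The wave and the retarded Green function are therefore

$$u=\frac{\sqrt{Y(0)Y(\eta)}}{C}\sin\theta(\eta),\qquad G(\eta,s)=\frac{\sqrt{Y(s)Y(\eta)}}{C}\sin[\theta(\eta)-\theta(s)] .\tag{5}$$

Since $u$ has zeros, we measure errors against its envelope,

$$M=\frac{\sqrt{Y(0)Y}}{C}\,m(\theta),\qquad m(\theta)=\sin\min(\theta,\pi/2).\tag{6}$$

Until $\theta=\pi/2$, roughly horizon entry, $M$ equals $u$. Afterwards it is the amplitude of the oscillation. From Eq. (5), for $s\le\eta$,

$$|G(\eta,s)|\,M(s)\le w(s)\,M(\eta),\qquad w\equiv Y\,m(\theta)/C .\tag{7}$$

We need bounds on the weight $w$ that do not depend on $k$. Products of solutions of Eq. (4) satisfy

$$Y'''+4(k^2-V)Y'-2V'Y=0 .\tag{8}$$

The solutions of Eq. (8) are spanned by $|\varphi|^2$, ${\rm Re}\,\varphi^2$ and ${\rm Im}\,\varphi^2$, so $Y$ is the only one that tends to $k^2$.

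Now $V$ is the Laplace transform of $\mu(p)=1-e^{-2p}$. Substituting $Y=k^2+\int_0^\infty e^{-p\eta}\rho(p)\,dp$ in Eq. (8) gives

$$(p^2+4k^2)\rho(p)=2k^2\mu(p)+\frac2p\int_0^p(p+q)\,\mu(p-q)\,\rho(q)\,dq .\tag{9}$$

This Volterra equation has a bounded, nonnegative kernel. Its solution is therefore unique, increases with $\mu$, and lies below any supersolution.

For $\rho=\mu/2$, the left side minus the right side is $(p^2\mu-3\mu*\mu)/2$, where $*$ denotes convolution. The identity $V''=3V^2+2V^3$ shows that this equals $\mu*\mu*\mu\ge0$. Hence $\mu/2$ is a supersolution.

Next replace $\mu$ by the smaller function $2pe^{-p}$, whose transform $V_0=2/x^2$ obeys $V_0''=3V_0^2$. The same calculation shows that $pe^{-p}$ is then the exact solution. Thus $pe^{-p}\le\rho\le\mu/2$. The Laplace integral converges for $\eta>0$ and represents $Y$, and

$$k^2+\frac1{x^2}\le Y\le k^2+\frac1a,\qquad \frac2{x^3}\le-Y'\le\frac{2x}{a^2}.\tag{10}$$

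Three bounds follow:

$$w\le\eta,\qquad \frac\theta C\le\frac{x^3}{3},\qquad w\le\frac{x^3}{2a}.\tag{11}$$

The first holds because $m(\theta)\le\theta$ and $Y$ decreases. The second holds because $1/Y\le x^2$.

For the third, put $z=kx$. Equation (10) gives $\theta\le z-\arctan z$, and so

$$w\le\frac{x^3}{a}\,\frac{1+z^2}{z^3}\,m(z-\arctan z).$$

The factor $(1+z^2)/z^3$ decreases, so it suffices to consider $z-\arctan z\le\pi/2$. There the function multiplying $x^3/a$ equals $\sqrt{1+z^2}\,j_1(z)/z$, and $z$ lies below the first zero of $j_1$. The product formula $3j_1(z)/z=\prod_n(1-z^2/z_n^2)$, in which $\sum_n z_n^{-2}=1/10$, bounds this function by

$$\tfrac13\sqrt{1+z^2}\,e^{-z^2/10}\le\tfrac13\sqrt5\,e^{-2/5}<\tfrac12 .$$

## IV. Solutions of Wave Equation

We use different approximate solutions at early and late times.

**(i) Early times.** We replace $V$ by the Eckart potential

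$$V_E=Z\alpha\coth\alpha\eta-B,\qquad Z=0.99,\quad B=0.43,\quad\alpha=4/7 .\tag{12}$$

Let $\xi=1-e^{-2\alpha\eta}$ and $k_\pm^2=k^2+B\pm Z\alpha$, with either choice of square roots. In the variable $\xi$ the equation has three regular singular points. Its solutions behave as $\xi^0$ or $\xi^1$ at $\xi=0$, as $(1-\xi)^{\pm ik_-/2\alpha}$ at $\xi=1$, and as $\xi^{\pm ik_+/2\alpha}$ at infinity. The solution with $u_E(0)=0$ and $u_E'(0)=1$ is the real function

$$u_E=\frac{\xi\,e^{ik_-\eta}}{2\alpha}\;{}_2F_1\!\left(1-i\frac{k_-+k_+}{2\alpha},\,1-i\frac{k_--k_+}{2\alpha};\,2;\,\xi\right).\tag{13}$$

**(ii) Later times.** Suppose an approximation $\tilde u$ is known up to a time $\eta_*$. Choose $0<c<1$ and set

$$X=\eta+c,\qquad \delta V=V-\frac2{X^2},\qquad f=e^{ikX}\left(1+\frac i{kX}\right).$$

The Hankel-type function $f$ solves the equation with potential $2/X^2$, and ${\rm Im}(\bar ff')=k$. The solution of that equation which joins smoothly onto $\tilde u$ is

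$$\psi_0={\rm Re}(A_*f),\qquad A_*=\left.\frac{\bar f\tilde u'-\bar f'\tilde u}{ik}\right|_{\eta_*}.\tag{14}$$

We add the correction $\psi_1$ defined by

$$\psi_1''+(k^2-2/X^2)\psi_1=\delta V\,\psi_0,\qquad\psi_1(\eta_*)=\psi_1'(\eta_*)=0 .\tag{15}$$

Using the Green function ${\rm Im}[f(\eta)\bar f(s)]/k$, we find $\psi_0+\psi_1={\rm Re}(Af)$, with derivative ${\rm Re}(Af')$, where

$$A(\eta)=A_*-\frac i{2k}\Big[A_*P+\bar A_*\bar J\Big]_{\eta_*}^{\eta},\qquad P'=\delta V\,|f|^2,\quad J'=\delta V f^2 .\tag{16}$$

Both integrals can be done by partial fractions. Let $b_+=c$, $b_-=c-2$ and $S(t)={\rm Ci}(t)+i[{\rm Si}(t)-\pi/2]$, so that $S'=e^{it}/t$. Then

$$P=\frac2X+\frac2{3k^2X^3}+\sum_\pm\pm\left[\ln(X-b_\pm)+\frac{\ln(1-b_\pm/X)}{k^2b_\pm^2}+\frac1{k^2b_\pm X}\right],\tag{17}$$

$$\begin{aligned}J={}&\frac{4ik}3S(2kX)-\frac23e^{2ikX}\left(\frac1X-\frac{2i}{kX^2}+\frac1{k^2X^3}\right)\\&+\sum_\pm\pm\left[e^{2ikb_\pm}\Big(1+\frac i{kb_\pm}\Big)^2S\big(2k(X-b_\pm)\big)+\frac{S(2kX)}{k^2b_\pm^2}-\frac{e^{2ikX}}{k^2b_\pm X}\right].\end{aligned}\tag{18}$$

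These expressions can be checked by differentiation, and both vanish as $\eta\to\infty$. Individual terms are singular as $k\to0$, but $\psi_0+\psi_1$ solves initial-value problems that are entire in $k^2$. For very small $k$ the formulas should be expanded before they are evaluated.

## V. Graviton Mode Function

We join the two solutions at $\eta_*=3/2$ and take $c=9/10$. The mode function is $\tilde h=2\tilde u/a$, where

$$\tilde u=\begin{cases}u_E(\eta),&\eta\le3/2,\\[3pt]{\rm Re}\left[A(\eta)\,e^{ikX}\left(1+\dfrac i{kX}\right)\right],&\eta\ge3/2 .\end{cases}\tag{19}$$

As in the sudden approximation, an early solution is matched to a Hankel function at a single time that does not depend on $k$. Our main result is that

$$|\tilde h-h|<0.0049\,\frac{2M}{a}\qquad\text{for all }k>0\text{ and all }\eta>0 .\tag{20}$$

Here $2M/a$ is the envelope of the exact $h$, and it equals $h$ while $\theta\le\pi/2$.

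## VI. Accuracy of the Approximation

We now prove Eq. (20). Let $\tilde u$ be continuously differentiable, with the same initial data as $u$ and a locally bounded residual $r=L\tilde u$. Then $\tilde u-u=\int_0^\eta G\,r\,ds$, and Eq. (7) gives

$$|\tilde u-u|\le E(\eta)M(\eta),\qquad E(\eta)\equiv\int_0^\eta\frac{w\,|r|}{M}\,ds .\tag{21}$$

Differentiating Eq. (5) gives the companion bound

$$\left|\Big(\frac d{d\eta}-\frac{Y'}{2Y}\Big)(\tilde u-u)\right|\le E\sqrt{Y(0)/Y}.\tag{22}$$

The same operator applied to $u$ yields $\sqrt{Y(0)/Y}\cos\theta$, so this derivative has the same relative accuracy. It remains to estimate $E$.

For solution (i), $r=(V_E-V)u_E$ and $|u_E|\le(1+E)M$. Therefore

$$1+E(3/2)\le e^{\epsilon_0},\qquad\epsilon_0=\int_0^{3/2}w\,|V-V_E|\,d\eta .\tag{23}$$

For solution (ii), let $E_*=E(\eta_*)$ and $\epsilon(\eta)=\int_{\eta_*}^\eta w|\delta V|\,ds$. The exact solution with the data of $\tilde u$ at $\eta_*$ is $U=u+\int_0^{\eta_*}G\,r\,ds$, so $|U|\le(1+E_*)M$ at all later times. Equations (14) and (15) are equivalent to

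$$\psi_0=U-\int_{\eta_*}^\eta G\,\delta V\psi_0\,ds,\qquad\psi_1=\int_{\eta_*}^\eta G\,\delta V(\psi_0-\psi_1)\,ds .$$

Gronwall's inequality and Eq. (7) give

$$|\psi_0|\le(1+E_*)e^\epsilon M,\qquad|\psi_1|\le(1+E_*)\,\epsilon\, e^\epsilon M .$$

The residual is $r=-\delta V\psi_1$. Integrating it, we obtain

$$1+E\le(1+E_*)[1+\sigma(\epsilon)],\qquad\sigma(\epsilon)=1-(1-\epsilon)e^\epsilon=\frac{\epsilon^2}2+\frac{\epsilon^3}3+\cdots\tag{24}$$

The problem is thus reduced to two integrals, which Eq. (11) bounds independently of $k$.

**The early integral.** Since $w\le\eta$, we have $\epsilon_0\le\int_0^{3/2}|g|\,d\eta$, where

$$g=\frac2{\eta+2}-ZK(\alpha\eta)+B\eta,\qquad K(z)=z\coth z .$$

At $\eta=1/4,\ 3/4,\ 5/4$ the values of $10^4g$ are $-3.37,\ -1.10,\ -0.21$. With $t=\eta-3/4$, the interpolating quadratic is $10^{-4}(-1.10+3.16t-2.75t^2)$. Taken term by term, it contributes less than $4.3\times10^{-4}$ to the integral.

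The interpolation remainder is $t(t^2-\frac14)$ times the third divided difference of $g$, which is

$$-\frac{128}{1287(\eta+2)}-\frac{Z\alpha^3}{6}K'''(z)\qquad\text{for some }z\in[0,6/7].$$

On this range the series $K'''=-8z/15+16z^3/63-\cdots$ alternates with decreasing terms. The second term above therefore lies between 0 and 0.015. The first is below $-0.028$, so dropping the second can only increase the modulus. Pairing $t$ with $-t$, we find that the remainder contributes at most

$$\frac{128}{1287}\int_0^{3/4}\frac{\frac{11}{2}\,|t(t^2-\frac14)|}{\frac{121}{16}-t^2}\,dt\le\frac{128}{1287}\cdot\frac{11}{14}\cdot\frac{41}{1024}<3.13\times10^{-3}.$$

Hence $\epsilon_0<3.56\times10^{-3}$.

**The late integral.** For $\eta\ge3/2$ we have $x/a<1/2$, and Eq. (11) gives $w\le(\eta+3/2)/2$. With $c=9/10$, the antiderivative of $(\eta+3/2)\delta V$ that vanishes at infinity is

$$\Psi=\tfrac32\ln\eta+\tfrac12\ln(\eta+2)-2\ln(\eta+0.9)+\frac{1.2}{\eta+0.9}.$$

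The only sign change of $\delta V$ is at $\eta=c^2/[2(1-c)]=4.05$. Since $\Psi(4.05)=0.04175$ and $\Psi(1.5)=-0.01636$,

$$\epsilon(\infty)\le\Psi(4.05)-\tfrac12\Psi(1.5)<0.05 .$$

Finally $\sigma(0.05)<0.0013$, so $E<1.0013\,e^{0.00356}-1<0.0049$. This proves Eq. (20).

## VII. Repeated Matching

Any prescribed accuracy can be reached by repeating solution (ii), with no hypergeometric function. Let

$$\eta(\gamma)=\frac{\gamma^2}{2(1-\gamma)},\qquad0\le\gamma<1 .$$

For $j=1,\dots,N$, use Eqs. (14)-(18) on the interval $(j-1)/N\le\gamma<j/N$, with $c=(j-\frac12)/N$. The first step starts from $\tilde u(0)=0$, $\tilde u'(0)=1$. The logarithms in Eq. (16) cancel at $\eta_*=0$ because $\psi_0(0)=0$. The last step extends to infinity.

Call the resulting mode function $\tilde h_N$. For $N\ge4$,

$$|\tilde h_N-h|\le\frac{2.3}{N^3}\,\frac{2M}a\qquad\text{for all }k>0\text{ and all }\eta>0 .\tag{25}$$

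To prove this, change variables to $\gamma$:

$$\eta\,\delta V\,d\eta=8(c-\gamma)\,\frac{\gamma\,Q}{(2-\gamma)R^2}\,d\gamma,\qquad Q=\gamma+c(1-\gamma),\quad R=\gamma^2+2c(1-\gamma).$$

On every step $\gamma\le2c$, and so

$$R-\gamma=(1-\gamma)(2c-\gamma)\ge0,$$

$$(2-\gamma)R-Q=(1-\gamma)[c(3-2\gamma)-\gamma(1-\gamma)]\ge0 .$$

The fraction is therefore at most 1. Since $w\le\eta$, each step has $\epsilon\le8\int|c-\gamma|\,d\gamma=2/N^2$. For $\epsilon\le1/8$ we have $\sigma(\epsilon)\le0.55\,\epsilon^2$. Equation (24) then gives $E\le\exp(2.2/N^3)-1\le2.3/N^3$.

## VIII. Cosmological Constant

Now let $0<\lambda\le2.5\times10^{-10}$. In this section $a$ solves Eq. (1), and $\bar a=x^2-1$. The function $u=ah/2$ obeys Eq. (4) with $V=2/\bar a$ replaced by $V_\lambda=2/a+2\lambda a^2$.

We keep $\tilde u$ of Eq. (19) up to $\eta_2=15$. Afterwards we take

$$\tilde u=\tilde B\sqrt{\hat Y}\,\sin\left(\tilde\theta+\hat C\int_{\eta_2}^\eta\frac{ds}{\hat Y}\right),\tag{26}$$

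$$\hat Y=k^2+\frac1a+\lambda a^2,\qquad\hat C^2=k^6+4\lambda k^2+\frac{27}4\lambda .$$

The constants $\tilde B$ and $\tilde\theta$ are fixed by continuity of $\tilde u$ and $\tilde u'$, and the phase is an elliptic integral in $a$. This is the form found in Ref. [10], used here with radiation in the background and with the extra term $4\lambda k^2$. We shall show that

$$|\tilde h-h|<0.0097\,\frac{2M}{a}\qquad\text{for all }k>0\text{ and }0<a<\infty,\tag{27}$$

where the envelope $M$ is continued past $\eta_2$ as described below.

**The residual.** For $W=1/a+\lambda a^2=V_\lambda/2$, Eq. (1) gives

$$W''=6W^2+8\lambda+\frac8{a^3},\qquad W'^2=4W^3-27\lambda+16\lambda^2a^2-\frac{16\lambda}a+\frac4{a^4}.$$

Substitution shows that Eq. (26) is an exact solution for the potential $V_\lambda+D$, where

$$D=\frac1{\hat Y^2}\left(\frac{4k^2}{a^3}+\frac3{a^4}+\frac{12\lambda}a\right),\qquad0<D\hat Y\le\frac4{a^3}+\frac{8\lambda}{1+\lambda a^3}.\tag{28}$$

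We compare both $u$ and $\tilde u$ with the solution $u_c$ for the potential that equals $V$ before $\eta_2$ and $V_\lambda+D$ afterwards.

**The background before $\eta_2$.** The function $\chi=\sqrt{1+a}$ satisfies $1\le\chi'\le1+\lambda a^3/8$. Hence

$$0\le\chi-x\le\lambda a^3\eta/8,\qquad0\le a-\bar a\le\lambda a^3\chi\eta/4 .$$

As long as $a\le256$ and $\eta\le15$, these give $\chi-x<0.008$ and $a-\bar a<0.3$. By continuity they hold up to $\eta_2$, where $255\le a\le255.3$. They also give $(a-\bar a)/\bar a\le\lambda a^3/4$, so $0\le V_\lambda-V\le2\lambda a^2$. Using $w\le x^3/(2\bar a)$, we find

$$\int_0^{\eta_2}w\,|V_\lambda-V|\,d\eta\le1.003\,\lambda\,\frac{16^6}6<7.1\times10^{-4}.\tag{29}$$

**The junction.** A solution $\psi$ of the comparison equation has the form $(\beta/C)\sqrt Y\sin\phi$ before $\eta_2$, with constant $\beta>0$. It has the same form with hatted quantities afterwards. Put $p=-Y'/(2Y)$ and $q=C/Y$. Then

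$$\psi'+p\psi=n\cos\phi,\qquad q\psi=n\sin\phi,\qquad n=\beta/\sqrt Y .$$

At $\eta_2$ the map $\phi\mapsto\hat\phi$ is increasing and can be chosen to fix the multiples of $\pi$.

At that time Eq. (10) and the background bounds show that $Y$ and $\hat Y$ are at least $k^2+1/256$ and differ by less than $3.2\times10^{-5}$. Both $-Y'$ and $-\hat Y'=2\chi\chi'(1-2\lambda a^3)/a^2$ lie between $4.86\times10^{-4}$ and $4.93\times10^{-4}$. It follows that

$$|\hat p-p|<1.42\times10^{-3},$$

$$|\hat q^2-q^2|\le2|\hat Y-Y|+\tfrac{27}4\lambda\cdot256^2<1.75\times10^{-4}.$$

The solutions $u_c$ and $G(\cdot,s)$ with $s\le\eta_2$ have $0\le\phi\le\theta(\eta_2)$ at the junction. For them $|\psi|\le w(\eta_2)\,n\le8.04\,n$, and so

$$|\hat n^2/n^2-1|\le2|\hat p-p|\,w+(\hat p-p)^2w^2+|\hat q^2-q^2|\,w^2<0.035 .$$

The ratio of the amplitudes of any two such solutions thus changes by less than the factor $\sqrt{1.035/0.965}<\kappa\equiv1.04$.

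After $\eta_2$, let $\hat\beta$ and $\hat\theta$ be the amplitude and phase of $u_c$, and define $M=(\hat\beta/\hat C)\sqrt{\hat Y}\,m(\hat\theta)$. Because the phases stay ordered, Eq. (7) holds for the comparison equation with weight $\kappa w$ before $\eta_2$ and weight $\hat w=\hat Ym(\hat\theta)/\hat C$ afterwards.

**The late weight.** Maximizing $|\psi|/\hat n$ over the same solutions gives $\hat w\le w/\sqrt{0.965}$ at $\eta_2$. There $w\le Yx^3/3$, $Y/\hat Y<1.009$ and $x^3<1.006\,a^{3/2}$. Hence

$$m(\hat\theta)/\hat C\le\kappa\,a^{3/2}/3 .$$

This inequality persists at later times, because the derivative of its left side is at most $1/\hat Y\le a$, while $a'\ge2\sqrt a$. With Eq. (28),

$$\begin{aligned}\int_{\eta>\eta_2}\hat wD\,d\eta&\le\kappa\int_{255}^\infty\left[\frac2{3a^2}+\frac{4\lambda a}{3(1+\lambda a^3)}\right]da\\&\le\kappa\left[\frac2{765}+\frac{8\pi\lambda^{1/3}}{9\sqrt3}\right]<3.64\times10^{-3}\,\kappa .\end{aligned}\tag{30}$$

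Equations (29) and (30), with the argument that led to Eq. (23), give

$$|u-u_c|\le(e^{0.00435\kappa}-1)M<0.0046\,M .$$

In particular $M$ is also the envelope of the true wave to this accuracy. In the comparison equation $\tilde u$ has no residual after $\eta_2$, so Eq. (21) gives $|\tilde u-u_c|\le0.0049\,\kappa M<0.0051\,M$. Adding the two bounds proves Eq. (27).

## IX. Spectral Energy Density

We return to the two-component universe. For a primordial tensor spectrum ${\cal P}_T$, the spectral energy density in units of the critical density is

$$\Omega_g=\frac{{\cal P}_T}{24}\Big(\frac a{a'}\Big)^2\left(k^2h^2+h'^2\right).$$

By Eqs. (5) and (10), as $\eta\to\infty$,

$$(1+a)\,\Omega_g\to\frac{{\cal P}_T}{24}\,T(k),\qquad T(k)=\frac{Y(0)}{k^2}.\tag{31}$$

Our mode function gives the closed form

$$\tilde T(k)=k^2\left|A_*+\frac i{2k}\left(A_*P+\bar A_*\bar J\right)\right|^2_{\eta=3/2}.\tag{32}$$

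Both $u$ and $\tilde u$ tend to sinusoids of frequency $k$. By Eq. (20), their complex amplitudes differ by a fraction of at most 0.0049. Therefore

$$|\tilde T/T-1|<0.01\qquad\text{for all }k>0,\tag{33}$$

and the late-time phase is correct to 0.005 radians.

We also obtain an exact property of the spectrum. Dividing Eq. (9) by $k^2(p^2+4k^2)$ gives an equation for $\rho/k^2$ whose source and kernel are positive and decrease with $k$. Hence $T=1+\int_0^\infty(\rho/k^2)\,dp$ is strictly decreasing. The ripples in $T(k)$ produced by a sudden transition are artifacts of that approximation.

## X. Discussions and Conclusions

The mode function (19) keeps the two-piece structure of the sudden approximation, but its error is below 0.5% of the envelope at all wavenumbers and times. The worst error in the late-time spectral energy density falls from a factor of 2.5 to less than 1%. The formula is longer than that of Ref. [9]. In return it has no restriction on $k$, and its proved error is half of the 1% found there numerically.

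Equation (25) gives any desired accuracy in the two-component universe. Equation (27) covers radiation, matter and a cosmological constant together. In that case repeated matching reduces our bound to $0.0046+2.4/N^3$, but not to zero.

These are upper bounds, and the actual errors may be smaller. We have not compared the formulas with numerical solutions or evaluated CMB multipoles. In such an evaluation, the small derivative $h'$ outside the horizon should be obtained from $a^2h'=-k^2\int_0^\eta a^2h\,ds$. While $\theta\le\pi/2$, this inherits the relative accuracy of Eq. (20).

Like Ref. [2], we have assumed perfect fluids and a fixed number of relativistic species. Damping by free-streaming neutrinos [16] lowers the amplitude of short waves by about 20%, and must be included separately before comparing with observations.
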